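\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remintro}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\bV}{\overline{V}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSiL}{\operatorname{P\Sigma L}}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\fpr}{\operatorname{fpr}}
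\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Sharp Bounds on the Spread of Almost Simple Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple classical group of dimension $n$ over $\F_q$ that is cyclic modulo its socle. Harper proved that the uniform spread $u(G)$ is at least $2$ unless $G\cong S_6$, and that it tends to infinity with $q$. We prove that $u(G)\geq q$ for all but finitely many such groups with $n\geq 13$, which is best possible. In every dimension we show that $u(G)$ grows at least linearly in $q$, apart from one family with socle $\PSL_2(q)$, where it has order $\sqrt q$.

For $n\geq 30$, again with finitely many exceptions, either $u(G)\geq q^{n/5}$ or $G$ lies in one of seven families. We find the exact spread and uniform spread in five of these, and the exact uniform spread in a sixth when $q\equiv 3 \pmod 4$. The remaining values are found to within a factor of two.
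\end{abstract}

\maketitle

\section{Introduction}

Steinberg asked in 1962 whether each nontrivial element of a finite simple group lies in a generating pair, and Guralnick and Kantor \cite{GK} showed that it does. The following invariants, the first of which is due to Brenner and Wiegold \cite{BW}, measure how many elements can share a generating partner.

\begin{definition}
Let $G$ be a finite noncyclic group. Call $y\in G$ a \emph{mate} for $x_1,\dots,x_k$ if $\gen{x_j,y}=G$ for every $j$. The \emph{spread} $s(G)$ is the largest $k$ such that any $k$ nontrivial elements have a mate. The \emph{uniform spread} $u(G)$ is the largest $k$ such that a single conjugacy class contains a mate for any $k$ nontrivial elements.
\end{definition}

Let $\A$ be the set of almost simple groups $G$ whose socle $T$ is a classical group, of dimension $n$ over $\F_q$, and for which $G/T$ is cyclic. Building on \cite{BGK,BG,H17}, Harper \cite{H20} proved that $u(G)\geq 2$ for every $G\in\A$ other than $S_6$, and that $u(G)\to\infty$ as $q\to\infty$. Burness, Guralnick and Harper \cite{BGH} used this to classify the finite groups of positive spread. Harper \cite{H21} then identified the sequences of groups over a fixed field whose spread is bounded, extending a theorem of Guralnick and Shalev \cite{GS}. These results leave open how large the uniform spread is. Our first theorem gives the optimal lower bound.

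\begin{thmintro}\label{thm:sharp}
For all but finitely many $G\in\A$ with $n\geq 13$, we have $u(G)\geq q$.
\end{thmintro}

In particular, there is an absolute constant $n_0$ such that $u(G)\geq q$ for all $n\geq n_0$ and all $q$. Equality holds in Cases~I and~II of Table~\ref{tab}. The next theorem has no restriction on $n$.

\begin{thmintro}\label{thm:linear}
There is an absolute constant $c>0$ such that the following holds for all $G\in\A$ with $G\not\cong S_6$.
\begin{enumerate}
\item If $T=\PSL_2(q)$, $G\leq\PSiL_2(q)$ and $|G:T|$ is even, then $c\sqrt q\leq u(G)\leq\sqrt q$ and $s(G)\leq\sqrt q+1$.
\item In all other cases, $u(G)\geq cq$.
\end{enumerate}
\end{thmintro}

The exact values require some terminology. If $T$ is linear or unitary with $n\geq3$, or orthogonal with $n$ even, let $\gamma$ be its standard involutory graph automorphism. We say that $G$ has \emph{graph type} if it meets the coset $\Inndiag(T)\gamma$. If $T$ is orthogonal, with quadratic form $Q$, we call $G$ \emph{isometric} if each of its elements is induced by a semilinear map $g$ with $Q(vg)=Q(v)^\alpha$, where $\alpha$ is the field automorphism of $g$. This is automatic if $q$ is even or $n$ is odd. We identify reflections with their images in $\Aut(T)$; they form two $T$-classes if $q$ is odd and one if $q$ is even. We write $m_{2'}$ for the odd part of $m$.

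\begin{table}[ht]
\caption{The families in Theorem~\ref{thm:exact}}\label{tab}
{\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Case & $T$ & conditions on $G$ & $u(G)$\\
\hline
I & symplectic & $q$ even & $q$\\
II & orthogonal & isometric, has all reflections & $q$\\
III & orthogonal & $q$ odd, has just one class of reflections & in $[\frac{3q+1}{2},\,2q-(q-1)_{2'}]$\\
IV & orthogonal & not isometric, has all reflections & in $[q^2+q,\,2q^2]$\\
V & orthogonal & graph type, has no reflections & $q^4+q^2$\\
VI & unitary & graph type, $n$ odd & $q^2$\\
VII & linear & graph type, $n$ odd & $q^2+q$\\
\hline
\end{tabular}}
\end{table}

\begin{thmintro}\label{thm:exact}
The following hold for all but finitely many $G\in\A$ with $n\geq 30$.
\begin{enumerate}
\item If $G$ is not in Table~\ref{tab}, then $u(G)\geq q^{n/5}$.
\item If $G$ is in Table~\ref{tab}, then $u(G)$ is as stated there.
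\item The entries in Table~\ref{tab} also apply to $s(G)$, except in Cases~II and~III with $n$ even and $|G:T|\equiv2\pmod 4$. For those groups, $s(G)=q+1$ in Case~II and $s(G)\leq 2q+1-(q-1)_{2'}$ in Case~III.
\end{enumerate}
\end{thmintro}

\begin{remintro}
The two bounds in Case~III agree when $q\equiv3\pmod4$. For such $q$ and large odd $n$, the simple group $\Omega_n(q)$ therefore satisfies
\[
s(\Omega_n(q))=u(\Omega_n(q))=\tfrac12(3q+1).
\]
The earlier upper bound for these groups was quadratic in $q$ (see \cite[Proposition~2.5]{GS} and \cite[Theorem~4]{H17}).
\end{remintro}

\begin{remintro}
The families in Table~\ref{tab} are those shown in \cite{H21} to have bounded spread for fixed $q$. In Case~I it was known that $q-1\leq u(G)\leq s(G)\leq q$ for $n\geq32$ \cite[Remark~3]{H17}. For $G=\Aut(\PSL_n(2))$ with $n$ odd, Burness and Guest \cite{BG} proved that $u(G)\leq8$; by Case~VII, the value is $6$ for large $n$.
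\end{remintro}

\begin{remintro}
In general, the exponent in Theorem~\ref{thm:exact}(i) cannot grow faster than linearly. If $n\geq4$ is even, each element of $\PSL_n(q)$ lies in a parabolic subgroup or in one of type $\GL_{n/2}(q^2)$. Both contain a nontrivial element $1+N$ with $N$ of rank at most $2$, so $s(\PSL_n(q))<q^{4n}$.
\end{remintro}

\begin{remintro}
We do not list the finitely many exceptions, nor do we find the best constant in Theorem~\ref{thm:linear}(ii) for $n\leq12$. The exact values in Case~IV, and in Case~III with $q\equiv1\pmod4$, also remain open.
\end{remintro}

Let us describe the proofs. We use the probabilistic method of \cite{GK}, with two changes. First, we do not determine the irreducible overgroups of our chosen element. We construct a large set of candidates in the relevant coset and select one by averaging. Fulman, Garzoni and Guralnick \cite[Section~3]{FGG} average over subsets of a coset in a similar way, to study generation with one fixed element.

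Second, in the families of Table~\ref{tab}, every candidate fixes a small geometric object, as was observed in \cite{BG,GS,H17,H21}. Summing fixed point ratios loses too much here. For instance, in Case~II with $n$ even and $q$ odd it cannot give more than about $q/2$. We instead ask how many subspaces are needed to cover a quadric. In Case~III, the answer comes from a theorem of Sz\H{o}nyi and Weiner \cite{SW} on blocking sets.

Section~\ref{s:prelims} collects preliminaries and Section~\ref{s:elements} selects the elements. Upper bounds are proved in Section~\ref{s:upper} and the covering results in Section~\ref{s:cover}. We prove Theorems~\ref{thm:sharp} and~\ref{thm:exact} in Section~\ref{s:lower}, and Theorem~\ref{thm:linear} in Section~\ref{s:small}.

\section{Preliminaries}\label{s:prelims}

\subsection*{Notational conventions}
Throughout, $G$ is almost simple with classical socle $T$, and $q=p^f$. The natural module is $V=F^n$, where $F=\F_{q^2}$ if $T$ is unitary and $F=\F_q$ otherwise, and $\bV=V\otimes_F\overline{\F}_p$. Groups act on the right. A \emph{point} is a $1$-space. The \emph{density} of a subset $A$ of a finite space $M$ is $\delta(A)=|A|/|M|$. Logarithms have base two.

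The constants implied by $O$, $\ll$ and $\gg$ are absolute, and $o(\cdot)$ refers to the limit $|T|\to\infty$. Thus $n^Cq^{a-bn}\log q=o(1)$ for constants $C,a$ and $b>0$, in any range $n\geq n_1>a/b$. We put
\[
\eta=q^{2-n/2}.
\]

\subsection{Probabilistic method}
Let $\M(G,y)$ be the set of core-free maximal subgroups of $G$ that contain $y$. If $H$ is core-free and maximal, then $G=HT$, and we write
\[
\fpr(x,G/H)=\frac{|x^T\cap H|}{|x^T|},\qquad \mu(H)=\max_{x\neq1}\,\fpr(x,G/H).
\]
The maximum is attained by an element of prime order.

\begin{lemma}\label{lem:prob}
Let $y\in G$ and $\M_0\subseteq\M(G,y)$. Let $x_1,\dots,x_k$ be nontrivial elements with $\gen{T,x_j,y}=G$. For uniformly random $g\in T$, let $\pi$ be the probability that $x_j\notin H^g$ for all $j$ and all $H\in\M_0$. If
\[
\pi>k\sum_{H\in\M(G,y)\setminus\M_0}\mu(H),
\]
then some conjugate of $y$ is a mate for $x_1,\dots,x_k$.
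\end{lemma}

\begin{proof}
If $\gen{x_j,y^g}\neq G$, then $x_j\in H^g$ for some $H\in\M(G,y)$. For given $j$ and $H$, this has probability at most $\mu(H)$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\mathcal H$ be a union of conjugacy classes of core-free maximal subgroups of $G$, with representatives $H_1,\dots,H_m$. Any nonempty subset $A$ of a coset of $T$ contains an element $y$ with
\[
\sum_{H\in\mathcal H\cap\M(G,y)}\mu(H)\leq\frac{|T|}{|A|}\sum_{j=1}^m\mu(H_j).
\]
\end{lemma}

\begin{proof}
The group $H_j$ has $|T:T\cap H_j|$ conjugates, and each meets the coset in $|T\cap H_j|$ elements. Hence the left-hand side, summed over the whole coset, is $|T|\sum_j\mu(H_j)$.
\end{proof}

\subsection{Maximal subgroups and fixed point ratios}
A core-free maximal subgroup is a \emph{subspace subgroup} if it lies in the class $\mathcal C_1$ of \cite{KL}, or if $T$ is symplectic, $q$ is even and it has type $\mathrm O^\pm_n(q)$. A member of $\mathcal C_1$ is the stabiliser of a subspace $U$ or, for linear $T$ with $G\not\leq\PGaL(V)$, of a pair $\{U,U'\}$ with $\dim U+\dim U'=n$. If $T$ is not linear, we may take $\dim U\leq n/2$, with $U$ totally singular, nondegenerate or a nonsingular point.

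\begin{theorem}\label{thm:known}
Let $H$ be a core-free maximal subgroup of $G$.
\begin{enumerate}
\item There are fewer than $2n^{5.2}+n\log\log q$ conjugacy classes of such $H$.
\item If $n\geq3$ and $q\geq4$, then $\mu(H)\leq 4/(3q)$.
\item If $n\geq13$ and $H$ is not a subspace subgroup, then $\mu(H)\leq q^{3-n/2}$.
\item Let $n\geq13$ and $H\in\mathcal C_1$, and put $k=\min\{\dim U,n-\dim U\}$. If $T$ is linear or unitary, or $U$ is totally singular, then $\mu(H)\ll q^{1-k}+q^{3-n/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are \cite[Theorem~1.1]{Hasa} and \cite[Theorem~1]{LS}. For (iii), Burness \cite{Bur} proves that $\fpr(x,G/H)<|x^G|^{-1/2+1/n+\iota}$ for $x$ of prime order, where $\iota\leq1/(n-2)$. Also $|x^G|\geq q^{n-2}$, since $T$ has no proper subgroup of smaller index \cite[Table~5.2.A]{KL}. Part (iv) is a weak form of \cite[Propositions~3.1, 3.15 and~3.16]{GK}; see also \cite[Theorem~2.7]{BG} and \cite[Theorem~4.1.1]{H20}.
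\end{proof}

\subsection{Orthogonal groups}\label{ss:orth}
If $T$ is orthogonal and $n\geq13$, each element of $G$ is induced by a semilinear map $g$ with $Q(vg)=\tau Q(v)^\alpha$. We can rescale $g$ so that $\tau=1$ exactly when $\tau$ is a square. If $\tau$ is a nonsquare, then $q$ is odd, $n$ is even, $g$ fixes no nonsingular point, and $g$ swaps the two classes of reflections. So $G$ is isometric in Case~III.

If $n$ is odd, then $T$ contains one class of reflections. If $n$ is even, then reflections lie in $\Inndiag(T)\gamma$, and a coset of $T$ in $\Inndiag(T)\gamma$ that contains an isometry also contains a reflection. So $G$ is not isometric in Case~V. Moreover, Cases~II--V comprise exactly the orthogonal groups in $\A$ that have odd dimension or graph type.

\subsection{Quadrics and polynomials}
We use two standard character sum estimates.

\begin{lemma}\label{lem:sums}
Let $Q$ be a quadratic form on an $\F_q$-space $M$, with nondegenerate polar form $(\cdot,\cdot)$, and let $c\in\F_q$.
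\begin{enumerate}
\item For an affine subspace $A$, the number of $v\in A$ with $Q(v)=c$ differs from $|A|/q$ by at most $|M|^{1/2}$.
\item For $Y,Z\subseteq M$, the number of pairs $v\in Y$, $w\in Z$ with $(v,w)=c$ differs from $|Y||Z|/q$ by at most $(|M||Y||Z|)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$, and let $A$ be a coset of the subspace $A_0$. Expanding the square gives $|\sum_{v\in A}\psi(Q(v))|^2\leq|A||A_0\cap A_0^\perp|\leq|M|$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_{v\in Y,\,w\in Z}\psi((v,w))\Big|^2\leq|Y|\sum_{v\in M}\Big|\sum_{w\in Z}\psi((v,w))\Big|^2=|M||Y||Z|.
\]
Both claims follow by orthogonality of characters.
\end{proof}

In particular, if $n\geq13$, $|M|\geq q^{n-1}$ and $v$ is uniformly distributed on a level set of $Q$, then for every affine subspace $A$,
\begin{equation}\label{eq:equi}
\Pr[v\in A]=\delta(A)+O(\eta).
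\end{equation}

We also need the minimum weight of Reed--Muller codes \cite{KLP}, and the theorem of Sz\H{o}nyi and Weiner \cite[Theorem~2.7]{SW}.

\begin{lemma}\label{lem:RM}
Let $P$ be a polynomial of degree at most $a(q-1)+b$, where $0\leq b\leq q-1$. If $P$ is not the zero function on $\F_q^m$, then its support has density at least $(q-b)q^{-a-1}$.
\end{lemma}

\begin{theorem}\label{thm:SW}
Let $p$ be odd and $m\geq2$. Let $\mathcal B$ be a set of points of $\mathrm{PG}(m,q)$ that is minimal subject to meeting every hyperplane. If $|\mathcal B|<3(q+1)/2$, then each hyperplane contains $1\pmod p$ points of $\mathcal B$.
\end{theorem}

\section{Elements}\label{s:elements}

In this section $n\geq13$ and $\theta\in G$; we do not assume that $G=\gen{T,\theta}$. Put $d=1$ if $n$ is odd and either $T$ is orthogonal or $\gen{T,\theta}$ has graph type. Put $d=2$ if $n$ is even, $T$ is orthogonal and $\gen{T,\theta}$ has graph type. Otherwise put $d=0$. Define
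\[
\e=\begin{cases}
n^{12}q^{3-n/2}\log q&\text{if $T$ is symplectic or orthogonal,}\\
n^{12}q^{3-n/2}\log q+q^{(5-n)/4}&\text{if $T$ is linear or unitary.}
\end{cases}
\]

\begin{proposition}\label{prop:elt}
There exist $y\in G$ with $\gen{T,y}=\gen{T,\theta}$ and $\M_0\subseteq\M(G,y)$ such that $\sum_{H\in\M(G,y)\setminus\M_0}\mu(H)\ll\e$ and the following hold.
\begin{enumerate}
\item If $d=0$, then $\M_0$ is empty, or $T$ is symplectic, $q$ is even and $\M_0$ consists of the stabiliser of one quadratic form.
\item If $d=1$, then $\M_0$ has at most one member. It is the stabiliser of a nonsingular point or, for linear $T$, of a point and a complementary hyperplane.
\item If $d=2$, there is a nondegenerate $2$-space $\gen{v,w}$, with $v$ nonsingular and with $v\perp w$ if $q$ is odd, such that each member of $\M_0$ is the stabiliser of $\gen{v,w}$, of $\gen v$ or, for odd $q$, of $\gen w$.
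\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Part 1: Automorphisms.} Let $X$ be the adjoint algebraic group of $T$ and let $\varphi$ be its standard $p$-power Frobenius endomorphism. Put $\gamma=1$ if $T$ is symplectic or odd-dimensional orthogonal. By \cite[Section~2.5]{GLS}, for some $\sigma\in\{\varphi^f,\gamma\varphi^f\}$ we have $\Inndiag(T)=X_\sigma$ and $\Aut(T)=X_\sigma\gen{\gamma,\varphi}/\gen\sigma$. After replacing $\theta$ by another generator of $\gen\theta$, it is represented in $X_\sigma\theta_0$, where $\theta_0\in\{\varphi^i,\gamma\varphi^i\}$ and $f=ie$. Put $q_0=p^i$ and $\rho=\theta_0^e\sigma^{-1}\in\{1,\gamma\}$. Then $\gen{T,\theta}$ has graph type if and only if $\rho\neq1$. There are two possibilities.
\begin{enumerate}[(a)]
\item $T$ is linear or unitary and $\rho=1$. Put $\ell=n$, write $u_1,\dots,u_\ell$ for the standard basis of $\bV$, and let $\GL_\ell$ act naturally.
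\item Otherwise, write $n=2\ell+d$, so $\ell\geq6$. After changing signs, label the standard basis as $u_1,\dots,u_\ell,u_1',\dots,u_\ell'$ followed by a basis of a $d$-space $\bV_0$, in such a way that the matrices $A\oplus A^{-\mathsf T}\oplus I_d$, for $A\in\GL_\ell$, define elements of $X$ and are centralised by $\rho$. If $d=2$, the two basis vectors of $\bV_0$ are singular and $\rho$ swaps them.
\end{enumerate}
Let $D(\lambda_1,\dots,\lambda_\ell)$ denote the diagonal elements of $\GL_\ell$. Multiplying $\theta_0$ by a suitable permutation matrix in $\GL_\ell$ gives an element $\Phi\in X\theta_0$ that commutes with $\rho$ and satisfies
\begin{equation}\label{eq:shift}
D(\lambda_1,\dots,\lambda_\ell)^\Phi=D(\lambda_\ell^{\pm q_0},\lambda_1^{\pm q_0},\dots,\lambda_{\ell-1}^{\pm q_0})
\end{equation}
for some fixed signs. Now $\Phi^e\rho\in X\sigma$ is $X$-conjugate to $\sigma$, by the Lang--Steinberg Theorem. So, replacing the basis, $\Phi$ and $\rho$ by their images under an element of $X$, we may assume that $\sigma=\Phi^e\rho$. Then $\Phi$ commutes with $\sigma$, whence $\Phi\in X_\sigma\theta_0$.

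\emph{Part 2: Eigenvalues.} Let $S$ be the maximal torus of $X$ that is diagonal in our basis. For $s\in S_\sigma$, put $t(s)=(s\Phi)^{2e}\sigma^{-2}$. This is a homomorphism $S_\sigma\to S_\sigma$ whose image is centralised by $\Phi$, and hence by $\rho$. In $\Aut(T)$ we have $(s\Phi)^{2e}=t(s)$. Call $s$ \emph{good} if $t(s)$ has different eigenvalues on any two basis vectors that do not both lie in $\bV_0$.

Let $\Phi$ act on $R=(\overline{\F}_p^\times)^\ell$ by \eqref{eq:shift}. Then $R_\Phi$ consists of the tuples $(\lambda,\lambda^{\pm q_0},\dots,\lambda^{\pm q_0^{\ell-1}})$, where $\lambda$ runs over a cyclic group of order $q_0^\ell\pm1$. The norm map $R_{\Phi^e}\to R_\Phi$ is onto, by the Lang--Steinberg Theorem. Put $\nu=n$ in (a) and $\nu=2$ in (b). Then
\[
B=\{D(r)^\nu\mid r\in R_{\Phi^e}\}\leq S\cap T\quad\text{and}\quad t(B)=\{D(r)^{2\nu}\mid r\in R_\Phi\}.
\]
(In (a), $|X_\sigma:T|$ divides $n$. In (b), $D(r)$ lies in the finite special linear, special unitary, symplectic or special orthogonal group.)

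Since $t(s)$ is fixed by $\Phi$, an equality of two eigenvalues persists when the indices are shifted cyclically. In (b), the product of the eigenvalues on two dual basis vectors is also constant. So if $s$ is not good, the eigenvalue on $u_1$ equals that on $u_{1+h}$ for some $1\leq h\leq\ell/2$ or, in (b), that on some such $u'_{1+h}$, on $u_1'$, or on a basis vector of $\bV_0$.

On $t(B)$ these equalities read $\lambda^{2\nu m}=1$. In (a), $m=q_0^h\pm1$. In (b), $m$ takes the two values $q_0^h-1$ and $q_0^h+1$ for each $h$, the value $2$, and the value $1$ at most twice. In any coset of $B$, the solutions of one equality form either the empty set or a translate of the solutions in $B$. Therefore the proportion of elements of the coset that are not good is at most
\[
\frac{2n\sum_{1\leq h\leq n/2}(q_0^h+1)}{q_0^n-1}\qquad\text{or}\qquad\frac{\gcd(2,q-1)^2\big(4+2\sum_{1\leq h\leq\ell/2}q_0^h\big)}{q_0^\ell-1}
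\]
in (a) and (b), respectively. Both are less than $\frac23$, as $n\geq13$ and $\ell\geq6$. Since $X_\sigma=S_\sigma T$, the set $S_\sigma\Phi\cap T\theta$ is a coset of $S\cap T$. Hence the set $Y$ of its elements $s\Phi$ with $s$ good satisfies $|Y|\geq\frac13|S\cap T|$.

\emph{Part 3: Nonsubspace subgroups.} Let $y=s\Phi\in Y$. Then $y^2$ is induced by a semilinear map of $\bV$ that permutes the $n$ points spanned by basis vectors, and the permutation is independent of $s$. Outside $\bV_0$ it has at most four cycles, each of length at least $\ell/2$. So it has at most six cycles in all, and its centraliser in the symmetric group has order at most $n^6$.

No root of $X$ is trivial on $t(s)$, so $C_X(y^{2e})^\circ=S$. Thus any $g\in T$ with $y^g\in Y$ normalises $S$ and centralises this permutation. There are at most $n^6|S\cap T|$ such $g$. The union $A$ of the $T$-conjugates of $Y$ therefore satisfies
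\[
|A|\geq\frac{|Y||T|}{n^6|S\cap T|}\geq\frac{|T|}{3n^6}.
\]
By Lemma~\ref{lem:average} and Theorem~\ref{thm:known}(i),(iii), we can fix $y\in Y$ such that the sum of $\mu(H)$ over the nonsubspace subgroups in $\M(G,y)$ is $O(n^{12}q^{3-n/2}\log q)$.

\emph{Part 4: Subspace subgroups.} Let $H\in\mathcal C_1$ contain $y$, and let $U$ be an associated subspace. Then $U$ is invariant under $y^2$ and $y^{2e}$. So its span $\overline U$ in $\bV$ is the sum of a subspace of $\bV_0$ and some of the cycles of $y^2$ outside $\bV_0$.

Suppose that $T$ is linear or unitary. There are at most $2^5$ choices for $U$. If $U$ has dimension and codimension at least $\ell/2\geq(n-1)/4$, then $\mu(H)\ll\e$ by Theorem~\ref{thm:known}(iv). Otherwise $d=1$, and $\overline U$ is $\bV_0$ or the span of the other basis vectors. In the unitary case these two spaces are perpendicular, being the only invariant point and hyperplane. In the linear case $G\not\leq\PGaL(V)$, so $H$ is the stabiliser of the pair. We put this subgroup in $\M_0$.

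Suppose that $T$ is symplectic or orthogonal. Then $y$ is itself semilinear. Outside $\bV_0$ it has either one cycle, or two cycles that span totally singular $\ell$-spaces. The space $\bV_0$ is $\sigma$-stable, so it is spanned by a nondegenerate subspace $V_0$ of $V$. If $d=2$, then $y^e\in S\rho$ swaps the two singular points of $\bV_0$, so it acts on $\bV_0$ as a scalar multiple of a reflection. Hence the points of $V_0$ fixed by $y$ are nonsingular. There is at most one if $q$ is even, and there are at most two, which are perpendicular, if $q$ is odd.

We put $H$ in $\M_0$ if $U\leq V_0$. Otherwise, since $\dim U\leq n/2$, the space $\overline U$ is the perpendicular sum of one of the two $\ell$-spaces and an invariant subspace of $\bV_0$. It is then degenerate, hence totally singular, and so equal to that $\ell$-space. These subgroups contribute $O(\e)$, by Theorem~\ref{thm:known}(iv).

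Finally, let $T$ be symplectic with $q$ even. The isometry $y^{2e}$ has distinct eigenvalues, so it fixes no nonzero vector. Two quadratic forms that polarise to the symplectic form differ by $(u,\cdot)^2$ for some $u\in V$. So $y$ fixes at most one of them, and we put its stabiliser in $\M_0$.
\end{proof}

\section{Upper bounds}\label{s:upper}

The fixed subspaces in this section were found in \cite{BG,GS,H17,H21}. We give a short proof of the version we need. The first lemma is a form of Shintani descent.

\begin{lemma}\label{lem:descent}
Let $y$ be an invertible semilinear map of $V$, whose field automorphism has order $e$ and fixed field $F_0$. If $y^e$ has an eigenvalue of degree $j$ over $F_0$, then $y$ fixes a $j$-space.
\end{lemma}

\begin{proof}
Passing to another generator of $\gen y$, assume that the field automorphism is $\lambda\mapsto\lambda^{|F_0|}$, and extend $y$ accordingly to $\bV$. There $y^e=z\sigma_V$, where $z$ is the linear extension of $y^e|_V$ and $\sigma_V$ is the Frobenius map fixing $V$. By the Lang--Steinberg Theorem, the fixed vectors of $y$ are an $F_0$-form of $\bV$. The map $z$ acts on this form and fixes a $j$-dimensional subspace of it. The span of that subspace is stable under $y$ and $z$, hence under $\sigma_V$, so it is defined over $F$.
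\end{proof}

\begin{lemma}\label{lem:forced}
Let $n\geq13$ and $G=\gen{T,y}$. Then $y$ fixes a point in Cases~II, III and~VI, a $2$-space in Cases~IV and~V, and an unordered pair consisting of a point and a hyperplane in Case~VII. If $T$ is orthogonal and $n$ is odd, then every element of $G$ fixes a point.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:descent}. Let $T$ be orthogonal, and lift $y$ so that $Q(vy)=\tau Q(v)^\alpha$, where $\alpha$ has order $e$. Suppose that $\tau=1$, so $z=y^e$ is an isometry. If $n$ is odd, then $z$ has an eigenvalue $\pm1$, whether or not $G=\gen{T,y}$. If $n$ is even, then $z\in\Inndiag(T)\gamma$, as $G$ has graph type. So $\det z=-1$ if $q$ is odd, and $z$ has a fixed space of odd dimension if $q$ is even. Again $z$ has an eigenvalue $\pm1$.

In Cases~IV and~V, $\tau$ is a nonsquare. The multiplier $\tau_0$ of $z$ is the norm of $\tau$, so it is a nonsquare in $F_0$. The eigenvalues of $z$ are permuted by $\lambda\mapsto\tau_0/\lambda$, and $\det z=-\tau_0^{n/2}$. Hence a square root of $\tau_0$ is an eigenvalue, and it has degree $2$ over $F_0$.

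For $n$ odd and $A\in\GL_n(F)$, the alternating matrix $A-A^{\mathsf T}$ is singular, so $AA^{-\mathsf T}$ has eigenvalue $1$. In Case~VI, lift $y$ to preserve the Hermitian form up to its field automorphism, which has even order $2e$. In an orthonormal basis, $y^e$ is a unitary matrix $A$ followed by conjugation, so $y^{2e}=AA^{-\mathsf T}$. In Case~VII, let $\iota$ be the inverse-transpose map and lift $y$ to $\GL_n(q){:}\gen{\varphi,\iota}$. If its field automorphism has order $e$, then $y^e=A\iota$ for some $A$. So $e$ is odd, $y$ swaps points with hyperplanes, and $(y^2)^e=AA^{-\mathsf T}$. Thus $y^2$ fixes a point $P$, and $y$ fixes $\{P,P^y\}$.
\end{proof}

\begin{proposition}\label{prop:upper}
The upper bounds on $u(G)$ and $s(G)$ in Theorem~\ref{thm:exact} hold for every group in Table~\ref{tab} with $n\geq13$.
\end{proposition}

\begin{proof}
In Case~I, the bound $s(G)\leq q$ is \cite[Theorem~4]{H17}. In each other case we give a list of nontrivial elements of $G$ such that every object of the kind in Lemma~\ref{lem:forced} is fixed by one of them.

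\emph{Cases II and VI.} Take the $q+1$ reflections in the points of an anisotropic $2$-space, or one transvection for each of the $q^2+1$ points of a totally singular $2$-space, respectively. Every point of $V$ is perpendicular to one of these points.

\emph{Case III.} Let $c$ be such that $G$ contains the reflections in vectors $b$ with $Q(b)=c$. Choose a $3$-space on which $Q$ is the nondegenerate form
\[
c(\xi_1^2+\xi_2^2+\xi_3^2-2\xi_1\xi_2-2\xi_2\xi_3-2\xi_3\xi_1).
\]
Let $K\leq\F_q^\times$ have order $(q-1)_{2'}$. Let $\mathcal B$ consist of the three coordinate points and the points
\[
(1,a_1,0),\quad(0,1,a_2),\quad(a_3,0,1)\qquad\text{with $a_1,a_2\in\F_q^\times\setminus K$ and $a_3\in-K$.}
\]
This is Megyesi's blocking set, placed on three tangents to a conic. We have $|\mathcal B|=2q+1-|K|$. The values of $Q$ at these vectors are $c$ and $c(1-a_j)^2\neq0$, so $G$ contains the reflections in all points of $\mathcal B$. A projective line in this plane that misses the coordinate points meets the three sides at parameters with $a_1a_2a_3=-1$, so it meets $\mathcal B$. Hence every point of $V$ is perpendicular to a point of $\mathcal B$.

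\emph{Case IV.} Take a nonsingular vector $b_0$, and construct $\mathcal B$ in $b_0^\perp$ with $-c/Q(b_0)$ a nonsquare. The $2$-spaces $\gen{b_0,b}$ with $b\in\mathcal B$ are anisotropic, and together they contain $1+q|\mathcal B|\leq2q^2+1$ points. Take the reflections in these. For any $2$-space $U$, there is a $2$-space in $U^\perp\cap\gen{b_0,\mathcal B}$. It either contains $b_0$ or projects from $b_0$ to a line meeting $\mathcal B$. So $U^\perp$ contains one of our points.

\emph{Case V.} Identify a totally singular $6$-space $W$ with $\F_{q^2}^3$. For each of its $q^4+q^2+1$ one-dimensional $\F_{q^2}$-subspaces, choose an $\F_q$-basis $a,b$ and take the element $v\mapsto v+(v,a)b-(v,b)a$ of $T$. If $U$ is a $2$-space, then $W'=W\cap U^\perp$ has dimension at least $4$. So for $\zeta\in\F_{q^2}\setminus\F_q$, the $\F_{q^2}$-subspace $W'\cap\zeta W'$ is nonzero, and one of our elements fixes $U$. (This covering is well known in finite geometry; compare \cite{EM}.)

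\emph{Case VII.} Let $(b_j)$ and $(b_j^*)$ be dual bases of $V$ and $V^*$. For each of the $q^2+q+1$ points $\gen{(a_1,a_2,a_3)}$ of $\F_q^3$, take the transvection $v\mapsto v+h(v)b$, where $b=\sum a_jb_j$ and $h=\sum a_jb^*_{j+3}$. It fixes $\gen v$ and $\ker\phi$ if $h(v)=\phi(b)=0$, and these two equations in the $a_j$ have a nonzero solution.

Suppose the list has $k+1$ members. By Lemma~\ref{lem:forced}, it has no mate that generates $G/T$. A class that witnesses $u(G)\geq1$ must generate $G/T$, so $u(G)\leq k$. Adding a nontrivial element of $T$ to the list gives $s(G)\leq k+1$.

This extra element is not needed in Cases~V--VII, where the list lies in $T$, nor for odd-dimensional orthogonal groups, by Lemma~\ref{lem:forced}. It is also not needed if $4$ divides $|G:T|$, since reflections then map into the Frattini subgroup of $G/T$. This applies in Case~IV, where the isometric part of $G$ has index $2$ and contains the reflections.
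\end{proof}

\section{Covering by subspaces}\label{s:cover}

\begin{lemma}\label{lem:cover}
Let $E_1,\dots,E_k$ be proper subspaces of a finite vector space. Let $v$ be a random vector with $\Pr[v\in E_i\cap E_j]=\delta(E_i\cap E_j)+O(\eta)$ for all $i,j$. For an integer $h\geq1$, the probability that $v\in E_j$ for fewer than $h$ indices $j$ is at least
\[
\frac12\Big(1-\frac1h\sum_{j=2}^k\delta(E_j)\Big)-O(k\eta).
\]
In particular, suppose that $\delta(E_j)\leq1/a$ for all $j$, where $a$ is an integer.
\begin{enumerate}
\item If $k\leq a$, then $v$ lies in no $E_j$ with probability at least $\frac1{2a}-O(k\eta)$.
\item If $k\leq a^2+a$, then $v\in E_j$ for at most $a$ indices with probability at least $\frac1{2a(a+1)}-O(k\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta(E_1\cap E_j)\geq\delta(E_1)\delta(E_j)$, we have $\Pr[v\in E_j\setminus E_1]\leq(1-\delta(E_1))\delta(E_j)+O(\eta)$. Apply Markov's inequality on the event $v\notin E_1$, noting that $1-\delta(E_1)\geq\frac12$.
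\end{proof}

Case~III needs a finer argument.

\begin{proposition}\label{prop:blocking}
Let $q$ be odd and let $V$ be a nondegenerate orthogonal space, with $n\geq30$ and $q^n$ sufficiently large. Let $\Omega=\{v\in V\mid Q(v)=c\}$, where $c\neq0$. Let $E_1,\dots,E_k$ be proper subspaces, where $k\leq(3q+1)/2$. Assume that each hyperplane among them has the form $E_j=b_j^\perp$ with $Q(b_j)$ a nonzero square. Then at least $q^{n-5}$ vectors of $\Omega$ lie in no $E_j$.
\end{proposition}

\begin{proof}
\emph{Part 1: Two observations.} Suppose that a subfamily of the $E_j$ misses some $u\in\Omega$. For each of its members choose a linear form $h_j$ that vanishes on $E_j$ but not at $u$. The polynomial $(1-(Q-c)^{q-1})\prod h_j$ has degree at most $5(q-1)$. So, by Lemma~\ref{lem:RM}, the subfamily misses at least $q^{n-5}$ vectors of $\Omega$.

Next we record a variant of Jamison's bound \cite{Jam}.
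\begin{itemize}
\item[($*$)] If a space is the union of $m$ subspaces, and one of them has codimension at least $2$ and cannot be omitted, then $m\geq2q$.
\end{itemize}
Indeed, let $u$ lie in that subspace $E$ and in no other. Choose linear forms $h_2,\dots,h_m$ that vanish on the others and take the value $1$ at $u$. On the affine hyperplane $h_2=1$, the product $h_3\cdots h_m$ has nonempty support contained in $E$, so of density at most $q^{-2}$. Lemma~\ref{lem:RM} gives $m-2\geq2q-2$.

By the first observation, it suffices to show that the $E_j$ do not cover $\Omega$. Suppose that they do. We may assume that none is redundant; note that $k\geq2$. Then the set $Y_j$ of vectors in $\Omega$ that lie only in $E_j$ has size at least $q^{n-5}$. Put
\[
P(v)=\sum_j(b_j,v)^{q-1},
\]
summing over the hyperplanes, and put $Y_0=\{v\in\Omega\mid P(v)\neq0\}$. By Lemma~\ref{lem:RM}, $Y_0$ is empty or has size at least $q^{n-3}$.

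\emph{Part 2: Passing to a subspace.} We claim that all the $E_j$ are hyperplanes, and that they cover a subspace $L$ of dimension at least $3$ that meets every nonempty $Y_j$, for $0\leq j\leq k$.

If $q\leq11$, then $n$ is large and we take $L=V$. Indeed, if some vector lay in no $E_j$, then, choosing forms $h_j$ as above, so would an affine subspace of codimension at most $k\leq17$. This would meet $\Omega$, by Lemma~\ref{lem:sums}(i). So the $E_j$ cover $V$, and they are hyperplanes by ($*$).

Now let $q\geq13$. Choose $v\in\Omega$ and a totally singular $12$-space $W\leq v^\perp$, and move them by a random isometry. Then $v+W\subseteq\Omega$. By Witt's Lemma, each vector of $v+W$ is uniform on $\Omega$, and each pair of distinct vectors is uniform on the pairs of distinct $u,u'\in\Omega$ with $(u,u')=2c$.

Let $Y\subseteq\Omega$ have size at least $q^{n-5}$, and let $N=|Y\cap(v+W)|$. Then $\mathbb E N\geq q^8/2$, and Lemma~\ref{lem:sums}(ii) gives $\operatorname{Var}N\leq\mathbb EN+O(q^{6-n/2})(\mathbb EN)^2$. Hence
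\[
\Pr[N=0]\leq2q^{-8}+O(q^{6-n/2}).
\]
Apply this to the nonempty $Y_j$. Also, for each pair $i\leq j$ such that $E_i\cap E_j$ is not a hyperplane, choose a subspace of codimension $2$ containing it, and apply the bound to the intersections of its $q^2$ cosets with $\Omega$. These are large enough by Lemma~\ref{lem:sums}(i). There are at most $3q^4$ sets in all, so we can fix $v+W$ meeting every one. In particular, for these pairs, $W\cap E_i\cap E_j$ has codimension at least $2$ in $W$.

Put $L=\gen v\oplus W$. It is covered by $W$ and the $E_j\cap L$. Since $k+1<2q$, ($*$) shows that every $E_j$ is a hyperplane. So the $E_j\cap W$ are distinct hyperplanes of $W$, and $k\geq q$ since $v+W$ is covered. The number of these hyperplanes that contain a random vector of $W$ has mean $k/q$ and second moment $k(q+k-1)/q^2$. By the Cauchy--Schwarz inequality, the uncovered part of $W$ has density at most $(q-1)/(q+k-1)$ in $W$.

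If this part is nonempty, then Lemma~\ref{lem:RM}, applied to $\prod_j(b_j,\cdot)$ on $L$, shows that its density in $W$ is at least $(2q-1-k)/q$. This is impossible, because
\[
(2q-1-k)(q+k-1)\geq\tfrac14(q-3)(5q-1)>q(q-1)
\]
for $q\geq13$. So $L$ is covered, and the claim holds.

\emph{Part 3: The form $P$ is zero.} The hyperplanes $E_j\cap L$ cover $L$ irredundantly. By Theorem~\ref{thm:SW}, applied in the dual of $L$, each point of $L$ lies in $1\pmod p$ of them. Counting incidences with the $q+1$ points of a $2$-space gives
\begin{equation}\label{eq:one}
k\equiv1\pmod p.
\end{equation}
Now $P(u)$ counts, modulo $p$, the hyperplanes that do not contain $u$. So $P$ vanishes on $L$. Therefore $Y_0$ is empty, that is, $P$ vanishes on $\Omega$.

By Witt's Lemma, each vector of $V$ lies in a $3$-space on which $Q$ has the form $\xi_1\xi_2+c\xi_3^2$. On each of the $q+1$ tangents to this conic, $q$ of the points are spanned by vectors of $\Omega$. As $P$ is homogeneous of degree $q-1$, its restriction to the $3$-space is divisible by $q+1$ pairwise nonproportional linear forms, so it is zero. Thus $P$ vanishes on $V$, and since $\deg P<q$, it is the zero polynomial.

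\emph{Part 4: A contradiction.} Write $(b,v)=\sum_i\beta_i(b)v_i$, where the $v_i$ are coordinates of $v$ and the $\beta_i$ are the dual coordinates. Call a monomial in the $\beta_i$ \emph{admissible} if it has the form $\prod_{h=0}^{f-1}m_h^{p^h}$, with each $m_h$ of degree $p-1$. This expression is unique, and
\[
(b,v)^{q-1}=\prod_{h=0}^{f-1}\big((b,v)^{p-1}\big)^{p^h}.
\]
So if $\beta^\alpha$ is admissible, then $\beta(b)^\alpha v^\alpha$ has a nonzero coefficient in $(b,v)^{q-1}$. Since $P=0$, it follows that $\sum_j\beta(b_j)^\alpha=0$. But $Q^{(q-1)/2}=\prod_h(Q^{(p-1)/2})^{p^h}$ is a linear combination of admissible monomials. Therefore, in $\F_q$,
\[
k=\sum_jQ(b_j)^{(q-1)/2}=0,
\]
contrary to \eqref{eq:one}.
\end{proof}

\section{Lower bounds}\label{s:lower}

\begin{lemma}\label{lem:eigen}
Let $1\neq x\in\PGaL(V)$, where $n\geq13$. There is a proper subspace $E(x)$ such that at most $|F|^{n/2+1}$ vectors outside $E(x)$ span a point fixed by $x$. If $T$ is orthogonal, $x\in G$ and $E(x)=b^\perp$ is a hyperplane, then $x$ is the reflection in $b$.
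\end{lemma}

\begin{proof}
Lift $x$ to a semilinear map. If it is linear, let $E(x)$ be a largest eigenspace in $V$, or $0$ if there is none. The other eigenspaces have dimension at most $n/2$. Otherwise put $E(x)=0$. For each $\lambda\in F$, the solutions of $vx=\lambda v$ then form a space of dimension at most $n$ over a proper subfield of $F$. Finally, a similarity that fixes a hyperplane pointwise is an isometry, so it is trivial or a reflection.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:exact}]
By Proposition~\ref{prop:upper}, only the lower bounds remain. Let $G=\gen{T,\theta}$, with $n\geq13$ and $|T|$ large. Take $y$ and $\M_0$ from Proposition~\ref{prop:elt}. Let $x_1,\dots,x_k$ be nontrivial elements of $G$, and write $E_j=E(x_j)$ when $x_j\in\PGaL(V)$. With $\pi$ as in Lemma~\ref{lem:prob}, we obtain $u(G)\geq k$ once we show that
\begin{equation}\label{eq:goal}
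k\e=o(\pi).
\end{equation}
We take the random element $g$ from $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$. The transitivity properties used below follow from Witt's Lemma.

If $G$ is not in Table~\ref{tab}, then $\M_0$ is empty and $\pi=1$. Now $\e=o(q^{-1})$ for $n\geq13$ and $\e=o(q^{-n/5})$ for $n\geq30$, as required. For the groups in the table, we may assume that $\M_0$ is nonempty.

\medskip
\emph{Case I.} Let $k=q$. Fix a quadratic form $Q_0$ that polarises to the symplectic form. The other such forms are $Q_u=Q_0+(u,\cdot)^2$ for $u\in V$. The type of $Q_u$, and so its $T$-orbit, depends only on $Q_0(u)$. Hence the random conjugate of the subgroup in $\M_0$ is the stabiliser of $Q_u$, where $u$ satisfies \eqref{eq:equi}.

Lift $x_j$ to preserve the symplectic form up to its field automorphism. The set $A_j$ of vectors $u$ such that $x_j$ fixes $Q_u$ is empty or a coset of the group of fixed vectors of $x_j$. So it is a proper affine subspace or has at most $q^{n/2}$ elements. If some $A_j$ is not an affine hyperplane, then $\pi\geq q^{-1}-q^{-2}-O(q\eta)$.

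Otherwise each $x_j$ is a transvection $v\mapsto v+(v,b_j)b_j$, and $A_j$ is defined by $Q_u(b_j)=1$. The hyperplane $Q_u(b_1)=0$ is not of this form. So the $A_j$ are not $q$ distinct parallel hyperplanes, and two of them meet, in a set of density at least $q^{-2}$. In either event $\pi\geq q^{-2}-O(q\eta)$. This gives \eqref{eq:goal}, because $q\e=o(q^{-2})$ for $n\geq13$.

\medskip
\emph{Cases II--V.} Let $\gen v$, or $\gen{v,w}$, be the subspace in Proposition~\ref{prop:elt}. The vector $vg$ is uniform on a level set of $Q$, and so is $wg$ if $q$ is odd. If $x_j$ fixes $\gen{v,w}g$ but not $\gen{vg}$, then $wg\in\gen{vg,vgx_j}$. Given $vg$, there are $\gg q^{n-2}$ equally likely values of $wg$, so this has probability $O(\eta)$. For odd $q$, the same holds with $v$ and $w$ exchanged. By Lemma~\ref{lem:eigen}, outside an event of probability $O(k\eta)$ the following hold for all $j$:
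\begin{itemize}
\item if $x_j$ fixes $\gen{vg}$ or $\gen{v,w}g$, then $vg\in E_j$;
\item if $q$ is odd and $x_j$ fixes $\gen{wg}$ or $\gen{v,w}g$, then $wg\in E_j$.
\end{itemize}
Let $\pi_v$ be the probability that $vg$ lies in no $E_j$, and define $\pi_w$ likewise. If $n$ is odd or $q$ is even, then $\pi\geq\pi_v-O(k\eta)$. Otherwise, $vg$ and $wg$ form a uniformly random perpendicular pair from two level sets. Provided that $\pi_v,\pi_w\gg q^{-4}$, Lemma~\ref{lem:sums}(ii) then gives
\[
\pi\geq(1-O(q^{6-n/2}))\,\pi_v\pi_w-O(k\eta).
\]

For $k=q$, Lemma~\ref{lem:cover}(i) gives $\pi_v,\pi_w\gg q^{-1}$. So $\pi\gg q^{-2}$, and \eqref{eq:goal} holds for $n\geq13$. This proves Theorem~\ref{thm:sharp} for orthogonal groups and gives $u(G)$ in Case~II. Now let $n\geq30$.

In Case~III, let $k=(3q+1)/2$. Scale $Q$ so that the reflections in $G$ are those in vectors $b$ with $Q(b)$ a square. Lemma~\ref{lem:eigen} and Proposition~\ref{prop:blocking} give $\pi_v,\pi_w\gg q^{-4}$. So $\pi\gg q^{-8}$, while $k\e=o(q^{-8})$.

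In Cases~IV and~V, $y$ fixes no nonsingular point (see Section~\ref{ss:orth}), so $\M_0$ contains only the stabiliser of $\gen{v,w}$. It is therefore enough that no $E_j$ contains both $vg$ and $wg$. Put $a=q$ in Case~IV and $a=q^2$ in Case~V, so that $\delta(E_j)\leq1/a$, and let $k=a^2+a$. We choose the two vectors in turn, as in the proof of Sch\"onheim's bound for covering designs.

By Lemma~\ref{lem:cover}(ii), with probability $\gg a^{-2}$ we have $vg\in E_j$ for at most $a$ indices. As $vg$ is nonsingular, each of these $E_j$ meets the nondegenerate space $(vg)^\perp$ in a subspace of relative density $\delta(E_j)$. Given $vg$, the vector $wg$ is uniform on a level set in $(vg)^\perp$. By Lemma~\ref{lem:cover}(i), it avoids these subspaces with probability $\gg a^{-1}$. So $\pi\gg a^{-3}\geq q^{-6}$, while $k\e=o(q^{-6})$.

\medskip
\emph{Case VI.} The Hermitian norm is a quadratic form on $V$ over $\F_q$ with nondegenerate polar form, so \eqref{eq:equi} applies to $vg$. Also $\delta(E_j)\leq q^{-2}$, and as before $\pi\geq\pi_v-O(k\eta)$. For $k=q$ we get $\pi\gg1$, and $q\e=o(1)$ for $n\geq13$. For $k=q^2$ and $n\geq30$, Lemma~\ref{lem:cover}(i) gives $\pi\gg q^{-2}$, while $k\e=o(q^{-2})$.

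\medskip
\emph{Case VII.} The random point and hyperplane are $\gen v$ and $\ker\phi$, where the pair $v,\phi$ is uniform on the quadric $\phi(v)=1$ in $V\oplus V^*$. An element outside $\PGaL(V)$ fixes this pair only if it maps $\gen v$ to $\ker\phi$. This has probability $O(\eta)$, so we may ignore such $x_j$. For the others, apply Lemma~\ref{lem:eigen} to $V$ and to $V^*$. We obtain nonzero vectors $b_j$ such that, outside an event of probability $O(k\eta)$, the element $x_j$ fixes the pair only if $v\in E_j$ and $\phi(b_j)=0$.

For $k=q$, \eqref{eq:equi} gives $\pi\geq1-q^{-1}-O(q\eta)$, which suffices for $n\geq13$. Now let $k=q^2+q$ and $n\geq30$. By Lemma~\ref{lem:cover}(ii), with probability $\gg q^{-2}$ we have $v\in E_j$ for at most $q$ indices, and $v$ lies in none of the spaces $\gen{b_i,b_j}$. Given such a $v$, the restriction of $\phi$ to each $\gen{b_i,b_j}$ is uniform. By Lemma~\ref{lem:cover}(i), with probability $\gg q^{-1}$ we have $\phi(b_j)\neq0$ for all these indices. So $\pi\gg q^{-3}$, while $k\e=o(q^{-3})$.

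\medskip
It remains to show that $s(G)\geq q+1$ in Case~II when $n$ is even and $|G:T|\equiv2\pmod4$. Let $k=q+1$. If one of the elements, say $x_k$, is not a reflection, then $\sum_{j\geq2}\delta(E_j)\leq1-q^{-1}+q^{-2}$. Lemma~\ref{lem:cover} again gives $\pi_v,\pi_w\gg q^{-1}$, so \eqref{eq:goal} holds.

If they are all reflections, then $\gen{T,x_j,\theta^2}=G$ for every $j$. The group $\gen{T,\theta^2}$ has odd order modulo $T$, so it does not have graph type. Applying Proposition~\ref{prop:elt} to $\theta^2$ gives an element for which $\M_0$ is empty, and Lemma~\ref{lem:prob} provides a mate.
\end{proof}

\section{Groups of small dimension}\label{s:small}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We begin with the lower bounds. Since $u(G)\geq2$ by \cite{H20}, we may disregard finitely many groups. By Theorem~\ref{thm:sharp}, we may then assume that $n\leq12$ and $q$ is large. Write $G=\gen{T,\theta}$. By the tables in \cite[Chapter~8]{BHR}, $G$ has $O(1)$ classes of maximal subfield subgroups over $\F_{q^{1/r}}$ for each prime $r$ dividing $f$, and $O(1)$ further classes of core-free maximal subgroups.

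\emph{Case 1: $n\geq3$.} Here $|x^T|\geq q^2$ for all $x\neq1$. A subfield subgroup $H$ with $r>600$ has $|H\cap T|\ll q^{1/4}$, so $\mu(H)\ll q^{-7/4}$. There are $O(\log q)$ such classes, and Theorem~\ref{thm:known}(ii) applies to the $O(1)$ others. So the sum of $\mu(H)$ over all classes is $O(q^{-1})$. Lemma~\ref{lem:average} with $A=T\theta$, followed by Lemma~\ref{lem:prob}, gives $u(G)\gg q$.

\emph{Case 2: $T=\PSL_2(q)$.} Let $N$ be the number of points of the projective line fixed by a random element of $T\theta$. The group $T$ is $2$-transitive and has at most two orbits on triples of distinct points. So $\mathbb EN=1$, $\mathbb E[N(N-1)]=1$ and $\mathbb E[N^2(N-1)]\leq4$. The first equality gives $\Pr[N=0]=\mathbb E[\max(N-1,0)]$. By the Cauchy--Schwarz inequality,
\[
1=\mathbb E[N(N-1)]^2\leq\Pr[N=0]\cdot\mathbb E[N^2(N-1)].
\]
Hence the set $A$ of elements of $T\theta$ that fix no point has size at least $|T|/4$. By Lemma~\ref{lem:average}, it suffices to bound the sum of $\mu(H)$ over the nonparabolic classes.

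Let $x$ have prime order. If $x\in\PGL_2(q)$, then $|x^T|\gg q^2$. Otherwise $x$ is a field automorphism, of order $r'$ say, and $|x^T|\gg q^{3-3/r'}$. So $\mu(H)\ll q^{-3/2}$ if $|H\cap T|\leq60$. If $H$ normalises a maximal torus, then $G/H$ is the set of secant or of external lines to a conic in $\mathrm{PG}(2,q)$. A nontrivial collineation fixes at most $q+\sqrt q+1$ lines, so $\mu(H)\ll q^{-1}$.

The remaining $H$ are subfield subgroups. Up to conjugacy in $\Aut(T)$, we have $H\leq\PGL_2(q_1){:}\gen\varphi$ with $q=q_1^r$. We bound $|x^T\cap H|$ as follows.
\begin{itemize}
\item If $x\in\PGL_2(q)$, then $x^T\cap H$ meets at most two classes of $\PGL_2(q_1)$, so $\fpr(x,G/H)\ll q^{2/r-2}$.
\item If $r'\neq r$, then $x^T\cap H$ lies in one class of field automorphisms of $\PGL_2(q_1)$, so $\fpr(x,G/H)\ll q^{-3(1-1/r)(1-1/r')}$.
\item If $r'=r$ is odd, then $|x^T\cap H|\leq q_1^3$, so $\fpr(x,G/H)\ll q^{6/r-3}$.
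\item If $r'=r=2$, then $x^T\cap H$ consists of involutions in $\PGL_2(q_1)\times C_2$, so $\fpr(x,G/H)\ll q^{-1/2}$.
\end{itemize}
The first three bounds are $O(q^{-1})$, and they are $O(q^{-6/5})$ if $r\geq5$. In the last situation $|G:T|$ is even and $\PGL_2(q_1)\leq T$, so $G=HT\leq\PSiL_2(q)$. Thus the sum is $O(q^{-1/2})$ for the groups in (i) and $O(q^{-1})$ otherwise. This proves the lower bounds.

Finally, let $G$ be as in (i), with $q$ now arbitrary, and put $q_1=\sqrt q$. The Hermitian $2\times2$ matrices over $\F_q$, with the determinant, form a quadratic space of minus type over $\F_{q_1}$. The group $G$ acts irreducibly on this space and is isometric. It contains $\gen{T,\varphi^{f/2}}=\mathrm{PO}_4^-(q_1)$, and so every reflection. The arguments for Case~II in Lemma~\ref{lem:forced} and Proposition~\ref{prop:upper} apply unchanged, giving $u(G)\leq q_1$ and $s(G)\leq q_1+1$.
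\end{proof}

\end{document}
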